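\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title[Minimax Bayesian Analysis via Cross Spectra]{Minimax-Optimal Bayesian Analysis for\\ Over-parameterized Linear Model via Cross Spectra}
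\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wakayama and Imaizumi proved posterior contraction in non-sparse, over-parameterized linear regression for a Gaussian prior on the leading eigenvectors of the sample covariance. We determine the optimal rate for this problem and construct a prior that attains it. The prior is supported on leading eigenspaces of the product of two reweighted sample covariances. Its posterior has a closed form and adapts to the spectrum, the signal strength and the noise level. The covariates need only two moments and a small-ball condition. We prove a matching minimax lower bound over Euclidean balls for every prescribed spectrum with unknown eigenvectors. The rate depends on the sum of the \emph{squared} tail eigenvalues. For eigenvalues $j^{-\alpha}$ with $\alpha>1/2$, the squared rate is $n^{-\alpha/(\alpha+1)}$ however large the dimension is, even where ridge and principal component regression are inconsistent. We also show that the original prior cannot attain the optimal rate.
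\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $(y_1,x_1),\ldots,(y_n,x_n)\in\R\times\R^p$ be independent and identically distributed (i.i.d.) observations from
\begin{equation}\label{model}
y_i=x_i^\top\theta^*+\sigma_*e_i,
\end{equation}
where $e_i\sim N(0,1)$ is independent of $x_i$. The dimension $p$ is arbitrary and $\theta^*$ need not be sparse. The matrix $\Sigma=E[x_ix_i^\top]$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, is unknown. The loss is the predictive risk $\|\theta-\theta^*\|_\Sigma^2$.

Wakayama and Imaizumi \cite{WI} split the sample, place a Gaussian prior on the top $k$ eigenvectors of the sample covariance $\hat\Sigma$ of one half, and give $k$ a prior on a range $\{L,\ldots,U\}$. Their main theorem gives posterior contraction when $\|\hat\Sigma-\Sigma\|_{\rm op}=o(\lambda_{L+1})$ and the spectrum satisfies further conditions. The range for $k$ must be matched to the spectrum, and the authors leave open whether the rate can be improved.

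We show that the minimax squared rate, over $\|\theta^*\|_2\le r$ and all $\Sigma$ with the given eigenvalues, is
\begin{equation}\label{rate}
\mR_n:=\min_{0\le k\le \min(n,p)}\Big\{\frac{\sigma_*^2k}{n}+r^2\lambda_{k+1}+\frac{r^2}{n\lambda_k}\sum_{j>k}\lambda_j^2\Big\},\qquad \lambda_0:=\infty,
\end{equation}
and that a single prior attains it. The upper and lower bounds agree up to constants whenever $\sigma_*^2/n\le\mR_n=o(\sigma_*^2)$. For smaller noise they agree up to a constant factor in the sample size. The first two terms of \eqref{rate} are the usual variance and bias. The third is the cost of not knowing the eigenvectors.

The result improves on \cite{WI} in three ways. (i) The rate is optimal for every spectrum and has no logarithmic factor. For $\lambda_j=j^{-\alpha}$ with $\alpha>1$ it is $n^{-\alpha/(\alpha+1)}$, whereas no tuning of the prior of \cite{WI} does better than $n^{-1/2}$. (ii) The sample covariance need not concentrate. With $\lambda_1=r=\sigma_*=1$, the posterior is consistent as soon as $\tr(\Sigma^2)=o(n)$, and this condition is necessary for any method. (iii) The prior uses no knowledge of $\Sigma$, $r$ or $\sigma_*$, and the posterior is an explicit mixture with $O(\log n)$ components.

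\subsection{Related Works}

Sample splitting, a prior on empirical spectral subspaces and a hierarchical prior on the rank are taken from \cite{WI}. Within a subspace we use the $g$-prior \cite{Zellner}. Choosing the model weights to cancel the normalizing constant follows \cite{GF,GVZ}, and the resulting oracle inequality is close to those for exponential weights \cite{LB}. Rosa \cite{Rosa} obtained contraction in the population $L^2$ norm under weak conditions for Gaussian process and random series priors.

Spectral risk bounds are known for the interpolator and ridge regression \cite{BLLT,TB} and for principal component regression (PCR) \cite{HW}. Kim et al.\ \cite{Kim} sharpened the PCR bounds and showed that PCR dominates all monotone shrinkage filters. These estimators have a bias governed by the tail trace $\sum_{j>k}\lambda_j$. For suitably regular tails this bias can be reduced by a negative ridge penalty \cite{TB} or by correcting the sample eigenvalues \cite{DF,Zhao}. In particular, Zhao \cite{Zhao} showed that the cost of the correction is governed by $\sum_{j>k}\lambda_j^2$, for Gaussian covariates with a well-conditioned leading block separated from the tail. Minimax risks for a \emph{known} covariate distribution are characterized in \cite{Mourtada,PWX}. We are not aware of an earlier determination of the rate for an arbitrary spectrum with unknown eigenvectors.

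Our construction uses the cross data matrix of Yata and Aoshima \cite{YA}. The analysis uses the small-ball method \cite{Mendelson} and Grothendieck factorization, which was applied to regularize random matrices in \cite{LLV}.

\subsection{Notation}

We write $\|u\|_A^2=u^\top Au$ and denote singular values by $s_1(A)\ge s_2(A)\ge\cdots$. The norm $\|A\|_{\infty\to1}$ is the maximum of $u^\top Av$ over sign vectors $u,v$. The symbol $\preceq$ is the positive semi-definite order. Positive constants $c,C$ may change from line to line. They depend only on the number $\kappa$ in Assumption~\ref{ass}, and are absolute in the lower bounds. A posterior \emph{contracts at squared rate} $\ve_n^2$ if $E\,\Pi(\|\theta-\theta^*\|_\Sigma>M_n\ve_n\mid\mD)\to0$ for every $M_n\to\infty$.

\section{Setup and Proposed Method}

\subsection{Setup}

Write $\Sigma=\sum_{j\le p}\lambda_jv_jv_j^\top$ and $\beta_j^*=v_j^\top\theta^*$, and set $\lambda_j=0$ for $j>p$. By restricting to the range of $\Sigma$, we assume $\lambda_p>0$. All quantities may depend on $n$. We take $n=3m$, discarding at most two observations, and split the data $\mD$ into three parts with designs $X_1,X_2,X_3\in\R^{m\times p}$. The first two parts determine the support of the prior. The likelihood is that of the responses $y\in\R^m$ of the third part, given the covariates.

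\subsection{Preparation: Cross Spectra}

Define the set of weights
\[
\mW=\Big\{a\in\R^m: \min_ia_i\ge\tfrac12,\ \sum_{i}a_i\le m\Big\}.
\]
For $a,b\in\mW$, define the reweighted designs and their cross matrix by
\[
\tX_1=(m\diag a)^{-1/2}X_1,\qquad \tX_2=(m\diag b)^{-1/2}X_2,\qquad K(a,b)=\tX_2\tX_1^\top .
\]
Fix $U\le m/64$. For each level $d\in\{2,4,8,\ldots\}$ with $d\le U$, choose $(a_d,b_d)\in\mW^2$ measurably so that
\[
\Phi_d(a,b):=\prod_{j\le d}s_j(K(a,b))
\]
is at most twice its minimum. With these weights, let $w_1,\ldots,w_d$ be leading right singular vectors of $K(a_d,b_d)$, and set
\[
S_d=\spn\{\tX_1^\top w_1,\ldots,\tX_1^\top w_d\},\qquad S_0=\{0\}.
\]
Thus $S_d$ is spanned by leading eigenvectors of the product $(\tX_1^\top\tX_1)(\tX_2^\top\tX_2)$.

The cross matrix contains no squared norms $\|x_i\|_2^2$, so the tail trace does not inflate its spectrum. The weights damp observations that would create spurious large singular values.

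\begin{remark}[Computation]
The choice of weights is a convex problem in $(\log a,\log b)$. Indeed, $\Phi_d$ is the operator norm of the $d$-th exterior power of $K(a,b)$, and $\log\|e^{D}Ae^{D'}\|_{\rm op}$ is convex in real diagonal $(D,D')$ by the three-lines theorem.
\end{remark}

\subsection{Prior Design}

Let $\mK$ be the set of levels $d$, including $0$, for which $X_3$ is injective on $S_d$. Fix $g\ge m$ and $\xi>0$.

\textbf{Prior for Regression Parameter:} Given $d$ and $\sigma^2$, the vector $\theta$ is Gaussian on $S_d$, with density proportional to $\exp\{-\|X_3\theta\|_2^2/(2g\sigma^2)\}$.

\textbf{Prior for Truncation Level:} We take $\pi(d)\propto(1+g)^{(\dim S_d)/2}e^{-40d}$ on $\mK$.

\textbf{Prior for Noise Variance:} Independently of $d$, the variance $\sigma^2$ has the inverse gamma density proportional to $\sigma^{-4}\exp\{-\xi/(2\sigma^2)\}$.

\subsection{Posterior}

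Let $P_d$ be the orthogonal projection onto $X_3S_d$. Put $\omega=g/(1+g)$ and $Q_d=\xi+\|y\|_2^2-\omega\|P_dy\|_2^2$. By conjugacy, the posterior $\Pi(\cdot\mid\mD)$ is given by
\begin{equation}\label{post}
\begin{gathered}
\pi_d:=\Pi(d\mid\mD)\propto e^{-40d}Q_d^{-(m+2)/2},\qquad \sigma^2\mid d\sim Q_d/\chi^2_{m+2},\\
X_3\theta\mid d,\sigma^2\sim N(\omega P_dy,\ \omega\sigma^2P_d),\qquad\theta\in S_d .
\end{gathered}
\end{equation}
We also allow the limits $g=\infty$ (so $\omega=1$) and $\xi=0$ in \eqref{post}. They correspond to improper priors.

\section{Theoretical Guarantee}

\subsection{Assumption on Covariates}

\begin{assumption}\label{ass}
There is $\kappa\in(0,1]$ such that $E|x_i^\top u|\ge\kappa\|u\|_\Sigma$ for all $u\in\R^p$.
\end{assumption}

This is a form of the small-ball condition. Centred Gaussian vectors satisfy it with $\kappa=\sqrt{2/\pi}$. By H\"older's inequality it follows from any $L^{2+\eta}$--$L^2$ equivalence of the marginals. It therefore covers log-concave vectors, vectors that are sub-Gaussian relative to $\|\cdot\|_\Sigma$, and multivariate $t$ vectors with more than two degrees of freedom.

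It cannot simply be dropped. Multiplying a Gaussian vector by $n$ times an independent Bernoulli$(n^{-2})$ variable preserves $\Sigma$, but then all $n$ covariates vanish with probability tending to one.

\subsection{Posterior Contraction}

Define the effective bias and the effective noise level by
\[
B_k=\sum_{j\le p}\beta_j^{*2}\min\Big\{\lambda_j,\frac{\mu_k^2}{\lambda_j}\Big\},\quad
\mu_k^2=\lambda_{k+1}^2+\frac1n\sum_{j>k}\lambda_j^2,\quad
\bar\sigma^2=\sigma_*^2+\frac{\|\theta^*\|_\Sigma^2}{g}+\frac{\xi}{m}.
\]
We have $\bar\sigma=\sigma_*$ for $g=\infty$ and $\xi=0$. For the proper prior with $g=m$ and $\xi=1$, we have $\bar\sigma^2=\sigma_*^2+O(1/n)$ if $\|\theta^*\|_\Sigma$ is bounded. Put $c_0=\kappa^2/512$ and $U_*=\min(U,c_0m)$.

\begin{theorem}\label{thm:up}
Consider the model \eqref{model} with $\sigma_*>0$ and the posterior \eqref{post}. Suppose that Assumption~\ref{ass} holds and $U_*\ge4$. Let
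\[
\ve_n^2=\min_{1\le k\le U_*/4}\Big\{\frac{\bar\sigma^2k}{n}+B_k\Big\}.
\]
Then, for every $M>0$,
\begin{equation}\label{main1}
E\,\Pi\big(\|\theta-\theta^*\|_\Sigma>M\ve_n\mid\mD\big)\le\frac{C}{M^2}+Ce^{-cn}+C\,\mone\{U>c_0m\}\frac{\ve_n^2}{\sigma_*^2}.
\end{equation}
Additionally, with $\delta_n=\ve_n^2+\sigma_*^2n^{-1/2}+(\bar\sigma^2-\sigma_*^2)$,
\begin{equation}\label{main2}
E\,\Pi\big(|\sigma^2-\sigma_*^2|>M\delta_n\mid\mD\big)\le\frac{C}{M}+Ce^{-cn}.
\end{equation}
\end{theorem}

The theorem has no condition on $p$, $\theta^*$ or the spectrum. The default choice $U=m/64$ gives contraction at squared rate $\ve_n^2$ whenever $\ve_n=o(\sigma_*)$. If $\kappa$ is known, the choice $U=c_0m$ gives it at every noise level.

\subsection{Minimax Optimality}

The lower bound holds even if the covariates are Gaussian and the eigenvalues, $r$ and $\sigma_*$ are known.

\begin{theorem}\label{thm:low}
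There is an absolute constant $c>0$ with the following property. Let $n\ge1$, $r>0$, $\sigma_*\ge0$ and $\lambda_1\ge\cdots\ge\lambda_p>0$. For every possibly randomized estimator $\hat\theta$, there are $\Sigma$ with exactly these eigenvalues and $\theta^*$ with $\|\theta^*\|_2\le r$ such that, for $x_i\sim N(0,\Sigma)$,
\[
\pr\big(\|\hat\theta-\theta^*\|_\Sigma^2\ge c\,\mR_{2n}\big)\ge\tfrac12 .
\]
\end{theorem}

A posterior draw is a randomized estimator, so Theorem~\ref{thm:low} applies to every prior.

\begin{corollary}\label{cor}
Fix $\kappa\le\sqrt{2/\pi}$. Consider all models \eqref{model} that satisfy Assumption~\ref{ass}, have given eigenvalues and noise level $\sigma_*>0$, and have $\|\theta^*\|_2\le r$. Suppose that $\bar\sigma=O(\sigma_*)$ on this class.
\begin{enumerate}
\item[(i)] With $U=c_0m$, the posterior contracts uniformly at squared rate $\mR_{\lfloor c_0m/4\rfloor}+\sigma_*^2/n$.
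\item[(ii)] If $\sigma_*^2/n\le\mR_n=o(\sigma_*^2)$, the posterior with $U=m/64$ contracts uniformly at squared rate $\mR_n$. No estimator or posterior attains $o(\mR_n)$ uniformly.
\end{enumerate}
\end{corollary}

The condition $\mR_n\ge\sigma_*^2/n$ excludes only the case $r^2\lambda_1<\sigma_*^2/n$, in which the zero estimator is rate optimal. In the following examples, $\lambda_1=r=\sigma_*=1$.

\begin{example}[Consistency]\label{ex1}
We have $\mR_n\to0$ if and only if $\tr(\Sigma^2)=o(n)$.
\end{example}

\begin{example}[Polynomial decay]\label{ex2}
Let $\lambda_j=j^{-\alpha}$ for $j\le p$, with $p\ge2n$. Up to constants depending on $\alpha$,
\[
\mR_n\asymp\begin{cases}
n^{-\alpha/(\alpha+1)},&\alpha>1/2,\\
\min\{1,\ n^{-1/3}+\sqrt{\log(p/n)/n}\},&\alpha=1/2,\\
\min\{1,\ n^{-\alpha/(\alpha+1)}+\sqrt{p^{1-2\alpha}/n}\},&0<\alpha<1/2.
\end{cases}
\]
\end{example}

\section{Proof Overview and Discussion}

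\subsection{Proof Overview}

Theorem~\ref{thm:up} follows from the first two propositions below, and Theorem~\ref{thm:low} rests on the third. The appendix contains the full proofs.

\begin{proposition}\label{prop:approx}
Suppose that Assumption~\ref{ass} holds, $1\le k\le c_0m$, and $d\ge2k$ is a level. There is an event $\mE$, determined by $(X_1,X_2)$, such that $\pr(\mE^c)\le Ce^{-cn}$ and
\[
E\Big[\mone_{\mE}\min_{\theta\in S_d}\|\theta-\theta^*\|_\Sigma^2\Big]\le CB_k .
\]
\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:approx}.}
Approximating $\theta^*$ in $\|\cdot\|_\Sigma$ by a combination of the $x_i$ is a Euclidean problem for the vectors $\Sigma^{1/2}x_i$. Their second moment matrix is $\Sigma^2$, which is why squared eigenvalues appear. The truncation to $d$ directions is controlled by $s_d(K(a_d,b_d))$. We bound this singular value by an $\infty\to1$ norm, for which two moments suffice.

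\begin{proposition}\label{prop:oracle}
Let $m\ge64$ and treat $X_3$ as fixed. Let $\mK$ be any set of integers in $[0,m/64]$, and let $S_d$, $d\in\mK$, be any fixed subspaces with $\dim S_d\le d$ on which $X_3$ is injective. Put $f=X_3\theta^*$, $\Delta_d=\|(I-P_d)f\|_2^2$ and $\zeta=\|f\|_2^2/(gm)+\xi/m$. There is an event $\mF$ with $\pr(\mF^c)\le5e^{-m/64}$ such that, for every $\ell\in\mK$ and with $\Psi_\ell=\Delta_\ell+(\sigma_*^2+\zeta)(\ell+1)$,
\begin{align}
E\Big[\mone_\mF\int\big(\|X_3\theta-f\|_2^2+\sigma_*^2d\big)\,\mathrm d\Pi(\cdot\mid\mD)\Big]&\le C\Psi_\ell,\label{or1}\\
E\Big[\mone_\mF\int|\sigma^2-\sigma_*^2|\,\mathrm d\Pi(\cdot\mid\mD)\Big]&\le C\Big(\frac{\Psi_\ell}{m}+\frac{\sigma_*^2}{\sqrt m}+\zeta\Big).\label{or2}
\end{align}
Here $C$ is absolute.
\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:oracle}.}
Jensen's inequality bounds the posterior mean of the penalized residual sum of squares in terms of its value at level $\ell$. The penalty dominates the noise at all levels at once.

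\begin{proposition}\label{prop:spike}
There is an absolute integer $A\ge1$ with the following property. Let $r=1$, $\sigma_*\ge0$, $t>0$ and $1\le k\le p$. Suppose that $\lambda_k\ge t\ge\lambda_{k+1}$ and $\sum_{j>k}\lambda_j^2\ge4An\lambda_kt$. Then the conclusion of Theorem~\ref{thm:low} holds with $t/4$ in place of $c\mR_{2n}$.
\end{proposition}

\noindent\textbf{Proof Outline of Proposition~\ref{prop:spike}.}
A reflection, which preserves the spectrum exactly, moves the $k$-th eigenvector to a random direction $h/\|h\|_2$ in the tail. The coordinates of $h$ have variances proportional to $\lambda_j^2$. After a change of measure, the data are a function of $\|h\|_2$ and of observations that leave $h$ conditionally Gaussian. We show that these are not enough to locate $h$.

\subsection{Connection to the Prior with Effective Spectra}

Theorems 1 and 2 of \cite{WI} require their rate $\tilde\ve_n\to0$ to satisfy
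\[
\tilde\ve_n^2\ge\max\Big\{4\|\theta^*\|_2^2\sum_{j>L}\lambda_j,\ \frac{L\log n}{n}\Big\}.
\]
Take $k=\lceil L\sqrt{\log n}\rceil=o(n)$. Then $B_k\le\mu_k\|\theta^*\|_2^2$ and $\mu_k\le2(\log n)^{-1/2}\sum_{j>L}\lambda_j$. Hence, for bounded $\bar\sigma$ and the default $U$, we always have $\ve_n^2=O(\tilde\ve_n^2/\sqrt{\log n})$. For polynomial decay the gain is a power of $n$, and it cannot be obtained by a better analysis of their prior.

\begin{proposition}\label{prop:WI}
Let $x_i\sim N(0,\Sigma)$, $\sigma_*=1$, $p\ge n$ and $\lambda_j=j^{-\alpha}$ with $\alpha>1$. There are $c>0$ and unit vectors $\theta^*=\theta^*_n$ such that the posterior of \cite{WI}, with any support radius and any prior on the rank, gives mass $o_{\pr}(1)$ to $\{\|\theta-\theta^*\|_\Sigma^2\le cn^{-1/2}\}$.
\end{proposition}

\begin{remark}[Covariance concentration in place of Assumption~\ref{ass}]
The concentration condition of \cite{WI} and Assumption~\ref{ass} do not imply each other. Proposition~\ref{prop:oracle} also applies under the former. Split the data into halves of size $m$, and suppose that both sample covariances are within $\rho\le\lambda_L/4$ of $\Sigma$ in operator norm with probability tending to one, where $L\le m/64$. Use \eqref{post} with the single subspace $S$ spanned by the top eigenvectors $\hat v_1,\ldots,\hat v_L$ of the first half, and with the design $X$ of the second half. For $u\in S$, Weyl's inequality gives $\|u\|_\Sigma^2\ge2\rho\|u\|_2^2$, so $\|Xu\|_2^2/m\ge\|u\|_\Sigma^2/2$. Now \eqref{or1} and the triangle inequality through the projection of $\theta^*$ onto $S$ give the squared rate
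\[
\bar\sigma^2L/n+\sum_{j>L}(\lambda_j+2\rho)(\hat v_j^\top\theta^*)^2 .
\]
For bounded $\bar\sigma$ this is $O(\tilde\ve_n^2)$ for every rate allowed by \cite[Theorems 2 and 4]{WI}, and none of their other spectral conditions is needed.
\end{remark}

\subsection{Connection to Ridge and Principal Component Regression}

For sub-Gaussian covariates, \cite[Theorem 1]{HW} bounds the PCR risk by $C(\sigma_*^2k/n+r^2\lambda_{k+1})$ when $k\le cn$ and $\sum_{j>k}\lambda_j\le cn\lambda_{k+1}$. Theorem~\ref{thm:up} gives this order adaptively, for heavy-tailed covariates, under the weaker tail condition $\sum_{j>k}\lambda_j^2\le Cn\lambda_k\lambda_{k+1}$. The bounds for ridge regression with a nonnegative penalty \cite{TB} and for PCR \cite{Kim} contain the term $(n^{-1}\sum_{j>k}\lambda_j)^2\sum_{j\le k}\beta_j^{*2}/\lambda_j$, which is absent from $B_k$.

This term reflects a real failure. Let $X$ and $Y$ be the full design and response. These methods and gradient descent have the form $\hat\theta=X^\top(XX^\top)^{-1}\phi(XX^\top)Y$ with $0\le\phi\le1$. Take Gaussian covariates, $\lambda_1=\sigma_*=1$, $\theta^*=v_1$ and $\tr\Sigma/n\to\infty$. With high probability $s_n(XX^\top)\ge c\tr\Sigma$ \cite{BLLT}, so
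\[
|v_1^\top\hat\theta|\le\|Xv_1\|_2\|Y\|_2/s_n(XX^\top)=o_\pr(1).
\]
The risk is therefore at least $1-o_\pr(1)$. This happens in Example~\ref{ex2} for $1/2<\alpha<1$ and $p\gg n^{1/(1-\alpha)}$, where our posterior contracts at squared rate $n^{-\alpha/(\alpha+1)}$.

\section{Conclusion}

We have identified the minimax rate \eqref{rate} for over-parameterized linear regression with an arbitrary spectrum and unknown eigenvectors, and shown that a conjugate hierarchical prior attains it under a small-ball condition. Three limitations remain. First, optimality is over Euclidean balls. For a particular $\theta^*$ concentrated on the first few eigenvectors, the PCR bound of \cite{Kim}, which assumes independent sub-Gaussian coordinates, can be smaller than ours. Second, when $\mR_n$ is not small relative to $\sigma_*^2$, the choice of $U$ uses $\kappa$, and the two bounds refer to sample sizes that differ by a constant factor. Third, the numerical constants were chosen for the proofs and have not been tuned for practical use.

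\appendix

\section{Proof of Theorem~\ref{thm:up}}

\subsection{Lemmas for Inequalities}

We use standard concentration inequalities from \cite{BLM}. In particular, for i.i.d.\ vectors $z_i$, a bounded set $\mU$, a $1$-Lipschitz function $\psi$ with $\psi(0)=0$, and independent random signs $\epsilon_i$, symmetrization and contraction give
\begin{equation}\label{sym}
E\sup_{u\in\mU}\sum_i\{\psi(z_i^\top u)-E\psi(z_i^\top u)\}\le2E\sup_{u\in\mU}\sum_i\epsilon_iz_i^\top u .
\end{equation}

\begin{lemma}\label{lem:sb}
Let $z_1,\ldots,z_m$ be i.i.d.\ with $\Gamma=E[z_iz_i^\top]$ and $E|z_i^\top u|\ge\kappa\|u\|_\Gamma$ for all $u$. Let $\mu\ge0$ be such that $\Gamma+\mu^2I$ is invertible and $N_\mu(\Gamma):=\tr\{\Gamma(\Gamma+\mu^2I)^{-1}\}\le4c_0m$. With probability at least $1-e^{-\kappa^4m/8}$, for all $u$ and all $a\in\mW$,
\[
\|u\|_\Gamma^2\le\frac{16}{\kappa^2m}\sum_i\frac{(z_i^\top u)^2}{a_i}+\mu^2\|u\|_2^2 .
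\]
\end{lemma}

\begin{proof}
Let $\mU=\{u:\|u\|_\Gamma=1,\ \mu\|u\|_2\le1\}$ and $\psi(t)=\min(|t|,1/\kappa)$. Since $\psi(t)\ge|t|-\kappa t^2/4$, we have $E\psi(z_i^\top u)\ge3\kappa/4$ on $\mU$. Also $\|u\|^2_{\Gamma+\mu^2I}\le2$ on $\mU$. Hence \eqref{sym}, applied to $-\psi$, gives
\[
E\sup_{u\in\mU}\frac1m\sum_i\{E\psi(z_i^\top u)-\psi(z_i^\top u)\}\le2\sqrt{2N_\mu(\Gamma)/m}\le\kappa/4 .
\]
By the bounded differences inequality, the supremum is at most $\kappa/2$ with the stated probability. Then $m^{-1}\sum_i|z_i^\top u|\ge\kappa/4$ on $\mU$. By homogeneity, $\|u\|_\Gamma\le\max\{4(\kappa m)^{-1}\sum_i|z_i^\top u|,\ \mu\|u\|_2\}$ for all $u$. Finally, $(\sum_i|z_i^\top u|)^2\le m\sum_i(z_i^\top u)^2/a_i$ by the Cauchy--Schwarz inequality.
\end{proof}

Let $V=\sum_{j>k}v_jv_j^\top$ and $\gamma_k=m^{-2}\|X_2VX_1^\top\|_{\infty\to1}$.

\begin{lemma}\label{lem:cut}
We have $E\gamma_k^2\le C\mu_k^2$.
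\end{lemma}

\begin{proof}
Let $z_i$ and $z_j'$ be the rows of $X_1V$ and $X_2V$. Put $T=\Sigma V$ and $F^2=\tr T^2$. For a sign vector $s$, let $z(s)=\sum_is_iz_i$, so that $m^2\gamma_k=\max_s\sum_j|z_j'^\top z(s)|$. Applying \eqref{sym} conditionally on $X_1$ gives
\[
m^2E\gamma_k\le mE\max_s\|z(s)\|_T+2E\sum_i\Big|z_i^\top\sum_j\epsilon_jz_j'\Big|\le mE\max_s\|z(s)\|_T+2m^{3/2}F .
\]
A second application gives
\[
E\max_s\|z(s)\|_T=E\sup_{\|u\|_2\le1}\sum_i|z_i^\top T^{1/2}u|\le m\lambda_{k+1}+2\sqrt mF .
\]
Hence $E\gamma_k\le\lambda_{k+1}+4F/\sqrt m$. Deleting one row or column changes the $\infty\to1$ norm by at most its $\ell_1$ norm, whose second moment is at most $m^2F^2$. The Efron--Stein inequality therefore gives $\Var\gamma_k\le2F^2/m$.
\end{proof}

\begin{lemma}\label{lem:weights}
If $d\ge2k$, then $s_d(K(a_d,b_d))\le32\gamma_k$.
\end{lemma}

\begin{proof}
Grothendieck's factorization theorem \cite{Pisier} states that for every real matrix $G$ there are probability vectors $q,q'$ such that, for all $u,v$,
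\[
|u^\top Gv|\le2\|G\|_{\infty\to1}\Big(\sum_iq'_iu_i^2\Big)^{1/2}\Big(\sum_iq_iv_i^2\Big)^{1/2}.
\]
Apply it to $G=X_2VX_1^\top$. The weights $a'=a_d/2+(\mone+mq)/4$ and $b'=b_d/2+(\mone+mq')/4$ lie in $\mW$. Write $s_j=s_j(K(a_d,b_d))$ and $s_j'=s_j(K(a',b'))$.

Since $a'\ge a_d/2$ and $b'\ge b_d/2$, we have $s_j'\le2s_j$ for all $j$. Since $a'\ge mq/4$ and $b'\ge mq'/4$, the contribution of $G$ to $K(a',b')$ has operator norm at most $8\gamma_k$. The remainder has rank at most $k$, so $s_j'\le8\gamma_k$ for $j>d/2$. By the choice of $(a_d,b_d)$,
\[
\prod_{j\le d}s_j\le2\prod_{j\le d}s_j'\le2(16\gamma_k)^{d/2}\prod_{j\le d/2}s_j .
\]
If $s_d>0$, cancellation gives $s_d^{d/2}\le2(16\gamma_k)^{d/2}$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

Let $\mu^2=\lambda_{k+1}^2+(c_0m)^{-1}\sum_{j>k}\lambda_j^2$, so that $\mu_k\le\mu\le C\mu_k$. Suppose first that $\mu>0$. Then $N_\mu(\Sigma^2)\le k+c_0m\le2c_0m$. We use the weights $(a_d,b_d)$ and write $H=\Sigma^{1/2}\tX_1^\top$ and $K=K(a_d,b_d)$. The weights may depend on the data because Lemma~\ref{lem:sb} is uniform over $\mW$.

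\textbf{Step (i): Approximation in the row space.} Apply Lemma~\ref{lem:sb} to $z_i=\Sigma^{1/2}x_i$, with $x_i$ from the first part. Outside an event of probability $e^{-cn}$,
\begin{equation}\label{ev1}
\Sigma^2+\mu^2I\preceq16\kappa^{-2}(HH^\top+\mu^2I).
\end{equation}
Let $u$ minimize $\|\Sigma^{1/2}\theta^*-Hu\|_2^2+\mu^2\|u\|_2^2$. The minimum equals $\mu^2\theta^{*\top}\Sigma^{1/2}(HH^\top+\mu^2I)^{-1}\Sigma^{1/2}\theta^*$. Thus \eqref{ev1} gives
\begin{equation}\label{ridge}
\|\Sigma^{1/2}\theta^*-Hu\|_2^2+\mu^2\|u\|_2^2\le\frac{16}{\kappa^2}\sum_j\frac{\mu^2\lambda_j\beta_j^{*2}}{\lambda_j^2+\mu^2}\le CB_k .
\end{equation}

\textbf{Step (ii): Comparison of $H$ and $K$.} Given $X_1$, the vectors $z_i=X_1x_i/\sqrt m$, with $x_i$ from the second part, satisfy the moment condition of Lemma~\ref{lem:sb} with $\Gamma=X_1\Sigma X_1^\top/m$. We have $N_\mu(\Gamma)=N_\mu(\Sigma^{1/2}X_1^\top X_1\Sigma^{1/2}/m)$. By concavity of $N_\mu$, the mean of this quantity is at most $N_\mu(\Sigma^2)\le2c_0m$. By eigenvalue interlacing, replacing one row of $X_1$ changes it by at most $1$. Hence $\pr(N_\mu(\Gamma)>4c_0m)\le e^{-8c_0^2m}$. We apply Lemma~\ref{lem:sb} at the vector $(\diag a_d)^{-1/2}w$. Outside an event of probability $Ce^{-cn}$, it gives
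\begin{equation}\label{ev2}
\|Hw\|_2^2\le16\kappa^{-2}\|Kw\|_2^2+2\mu^2\|w\|_2^2\qquad\text{for all }w\in\R^m .
\end{equation}

\textbf{Step (iii): Truncation.} Let $\mE$ be the event that \eqref{ev1} and \eqref{ev2} hold. Let $w$ be the component of $u$ orthogonal to $w_1,\ldots,w_d$, and let $\theta=\tX_1^\top(u-w)\in S_d$. Lemma~\ref{lem:weights} gives $\|Kw\|_2\le32\gamma_k\|u\|_2$. On $\mE$, therefore,
\[
\|\theta-\theta^*\|_\Sigma^2\le2\|\Sigma^{1/2}\theta^*-Hu\|_2^2+2\|Hw\|_2^2\le C(1+\gamma_k^2/\mu^2)B_k .
\]
Taking expectations and using Lemma~\ref{lem:cut} proves the claim.

If $\mu=0$, then $k\ge p$ and $\gamma_k=0$. Run the same argument with an arbitrary $\mu>0$ and let $\mu\downarrow0$. The events \eqref{ev1} and \eqref{ev2} decrease, and the sum in \eqref{ridge} tends to zero. \qed

\subsection{Proof of Proposition~\ref{prop:oracle}}

\textbf{Step (i): Control of the noise.} Write $y=f+\sigma_*e$. Let $P_d'$ project onto $X_3S_d+\spn\{f\}$, and let $Z=\max_d(\|P_d'e\|_2^2-4d)_+$. Since $E\exp(\chi_l^2/4)=2^{l/2}$,
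\[
Ee^{Z/4}\le1+\sum_{d\ge0}2^{(d+1)/2}e^{-d}\le4 .
\]
The event $\mF=\{\|e\|_2^2\ge m/2,\ Z\le m/16\}$ therefore has the stated probability. Define
\[
W_d=\frac{Q_d}\omega=\frac\xi\omega+\frac{\|y\|_2^2}g+\|(I-P_d)y\|_2^2,\qquad W_*=\frac\xi\omega+\frac{\|y\|_2^2}g+\sigma_*^2\|e\|_2^2 .
\]
Then $W_d-W_*=\Delta_d+2\sigma_*e^\top(I-P_d)f-\sigma_*^2\|P_de\|_2^2$. The middle term is at most $\Delta_d/2+2\sigma_*^2\|(P_d'-P_d)e\|_2^2$ in absolute value. Hence
\begin{equation}\label{Wd}
|W_d-W_*-\Delta_d|\le\Delta_d/2+\sigma_*^2(8d+2Z).
\end{equation}
From now on we work on $\mF$, where \eqref{Wd} and $d\le m/64$ give $W_d\ge\sigma_*^2m/4$.

\textbf{Step (ii): Posterior of the level.} Let $\nu=(m+2)/2\le m$ and $\widetilde W_d=e^{39d/\nu}W_d$, so that $\pi_d\propto e^{-d}\widetilde W_d^{-\nu}$. Bounding the normalizing constant below by its $\ell$-th term gives $\sum_d\pi_d\widetilde W_d^\nu\le e^{\ell+1}\widetilde W_\ell^\nu$. By Jensen's inequality and \eqref{Wd},
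\[
\sum_d\pi_d\widetilde W_d\le e^{(40\ell+1)/\nu}W_\ell\le W_*+C\Psi,\qquad \Psi:=\Delta_\ell+\sigma_*^2(\ell+Z)+\frac{(\ell+1)W_*}m .
\]
In the other direction,
\[
\widetilde W_d\ge W_d+39dW_d/m\ge W_*+\Delta_d/2+\sigma_*^2d+dW_d/m-2\sigma_*^2Z .
\]
Combining the two bounds yields
\begin{equation}\label{level}
\sum_d\pi_d\big(\Delta_d+\sigma_*^2d+dW_d/m\big)\le C\Psi .
\end{equation}
Moreover, $E\Psi\le C\Psi_\ell$, because $EZ\le C$ and $EW_*\le2m(\sigma_*^2+\zeta)$.

\textbf{Step (iii): Posterior within a level.} Given $d$, the posterior mean of $\sigma^2$ is $Q_d/m$. The posterior mean of $\|X_3\theta-f\|_2^2$ is thus at most
\[
\|\omega P_dy-f\|_2^2+dQ_d/m\le\Delta_d+2\sigma_*^2(4d+Z)+2\|f\|_2^2/g^2+dW_d/m .
\]
Since $\|f\|_2^2/g^2\le\zeta$, \eqref{level} gives \eqref{or1}.

Given $d$, the posterior standard deviation of $\sigma^2$ is $(Q_d/m)\sqrt{2/(m-2)}$. So the posterior mean of $|\sigma^2-\sigma_*^2|$ is at most $2|Q_d/m-\sigma_*^2|+2\sigma_*^2/\sqrt m$. Finally,
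\[
Q_d-m\sigma_*^2=\xi+(1-\omega)\|P_dy\|_2^2+(W_d-W_*)+\sigma_*^2(\|e\|_2^2-m).
\]
The second term is at most $\|y\|_2^2/g$, the third is controlled by \eqref{Wd} and \eqref{level}, and $E|\|e\|_2^2-m|\le\sqrt{2m}$. This proves \eqref{or2}. \qed

\subsection{Combining the Results}

Let $k$ attain the minimum in $\ve_n^2$, and let $\ell$ be the smallest power of two with $\ell\ge2k$. Then $\ell<4k\le U_*$. Let $\mE$ be the event of Proposition~\ref{prop:approx} for the level $\ell$.

Given $(X_1,X_2)$, each space $S_d+\spn\{\theta^*\}$ with $d\le U_*$ has dimension at most $2c_0m$. Apply Lemma~\ref{lem:sb}, with $\mu=0$ and unit weights, to the rows of $X_3$ projected onto these spaces. Outside an event of probability $me^{-\kappa^4m/8}$, we obtain
\begin{equation}\label{iso}
\|u\|_\Sigma^2\le\frac{16}{\kappa^2m}\|X_3u\|_2^2\qquad\text{for all }u\in S_d+\spn\{\theta^*\},\ d\le U_* .
\end{equation}
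In particular, \eqref{iso} implies $\ell\in\mK$.

Since $X_3$ is independent of $S_\ell$, we have $E[\Delta_\ell\mid X_1,X_2]\le m\min_{\theta\in S_\ell}\|\theta-\theta^*\|_\Sigma^2$. Also $E\zeta=\bar\sigma^2-\sigma_*^2$. Hence $E[\mone_\mE\Psi_\ell]\le Cm\ve_n^2$.

Apply Proposition~\ref{prop:oracle} conditionally on the covariates, and restrict to the intersection of $\mE$, $\mF$ and \eqref{iso}. Its complement has probability at most $Ce^{-cn}$. By \eqref{or1}, \eqref{iso} and Markov's inequality, the set $\{d\le U_*,\ \|\theta-\theta^*\|_\Sigma>M\ve_n\}$ has expected posterior mass at most $C/M^2$. Levels $d>U_*$ exist only if $U>c_0m$, and by \eqref{or1} their expected mass is at most $C\ve_n^2/\sigma_*^2$. This proves \eqref{main1}. In the same way, \eqref{or2} gives \eqref{main2}. \qed

\section{Proof of Theorem~\ref{thm:low}}

\subsection{Lemma for Gaussian Vectors}

The following lemma says that the norm of a Gaussian vector reveals little about its direction.

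\begin{lemma}\label{lem:norm}
Let $h\sim N(\bar h,\Gamma)$ in $\R^q$ with $s_2(\Gamma)\ge\gamma>0$. Let $u:\R\to\R^q$ be measurable with $\|u(\rho)\|_\Gamma^2\le\nu$ for all $\rho$. For every interval $\mathcal I$ and every $s>0$,
\[
\pr\big(|u(\|h\|_2^2)^\top(h-\bar h)|\ge s,\ \|h\|_2^2\in \mathcal I\big)\le\frac{|\mathcal I|}{\gamma}e^{-s^2/(2\nu)} .
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $\Gamma$, write $h=(h',h'')$, where $h'\in\R^2$ corresponds to the two largest eigenvalues. Split $u$, $\bar h$ and $\Gamma$ likewise. The vectors $h'$ and $h''$ are independent. Completing the square shows that the density $\varphi$ of $h'$ satisfies
\[
e^{tu'^\top(z-\bar h')}\varphi(z)\le(2\pi\gamma)^{-1}e^{t^2\|u'\|_{\Gamma'}^2/2}\qquad\text{for all }t,u',z .
\]
For fixed $h''$, use the polar angle $\phi$ of $z$ and $\rho=\|z\|_2^2+\|h''\|_2^2$ as coordinates, so that $\mathrm dz=\frac12\mathrm d\rho\,\mathrm d\phi$. By Fubini's theorem,
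\begin{align*}
E\big[\mone\{\|h\|_2^2\in \mathcal I\}e^{tu(\|h\|_2^2)^\top(h-\bar h)}\big]
&\le\frac1{2\gamma}\int_{\mathcal I}e^{t^2\|u'(\rho)\|_{\Gamma'}^2/2}\,Ee^{tu''(\rho)^\top(h''-\bar h'')}\,\mathrm d\rho\\
&\le\frac{|\mathcal I|}{2\gamma}e^{t^2\nu/2}.
\end{align*}
Apply Markov's inequality with $t=\pm s/\nu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spike}}

Write $\lambda=\lambda_k$ and $N=An$, where $A$ is a sufficiently large integer.

\textbf{Step (i): Choice of the tail.} Divide the indices $j>k$ into consecutive blocks of length $N$. Call a block \emph{flat} if its last eigenvalue is positive and at least half of its first. The blocks before the first flat one start with eigenvalues at most $t,t/2,t/4,\ldots$. They contribute at most $4Nt^2/3$ to $\sum_{j>k}\lambda_j^2\ge4N\lambda t$. Hence a flat block exists. Let $T\in\R^{q\times q}$ be the diagonal matrix of the positive eigenvalues from the first flat block onward. Put $\delta=s_1(T)$, $F^2=\tr T^2$ and $J=\tr T^3/\delta^3$. Then
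\begin{equation}\label{tail}
\delta\le t\le\lambda,\qquad s_N(T)\ge\delta/2,\qquad F^2\ge2N\lambda t,\qquad N/8\le J\le F^2/\delta^2 .
\end{equation}

We work in the space $\R\times\R^q$ belonging to $\lambda$ and $T$. The other coordinates of $x_i$ are independent Gaussians with the remaining variances, and $\theta^*$ vanishes on them. They add a nonnegative term to the loss. We condition on them, on the noise and on any randomization of the estimator.

\textbf{Step (ii): Prior on the model.} Let $h\sim N(0,\Omega)$ with $\Omega=T^2/F^2$, and let $v=h/\|h\|_2$. Draw independent $\zeta_i\sim N(0,\lambda)$ and $w_i\sim N(0,T)$, and set
\[
x_i=(v^\top w_i,\ w_i+\eta_ih),\qquad\eta_i=\frac{\zeta_i-v^\top w_i}{\|h\|_2},\qquad\theta^*=(0,v).
\]
The vector $x_i$ is the image of $(\zeta_i,w_i)$ under the reflection that exchanges $(1,0)$ and $(0,v)$. Given $h$, it is therefore Gaussian with the required eigenvalues. Let $W$ have rows $w_i^\top$, and let $Z=W+\eta h^\top$. Since $Wv=(Zh-\|h\|_2^2\eta)/\|h\|_2$ and $(x_i^\top\theta^*)_i=Zh/\|h\|_2$, the estimator $\hat\theta=(a,u)$ is a function of $(\eta,Z,Zh,\|h\|_2^2)$. Its loss is
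\begin{equation}\label{loss}
\lambda(u^\top v-1)^2+\|u+(a-u^\top v)v\|_T^2 .
\end{equation}

Let $G^2=E\|h\|_T^2=J\delta^3/F^2$. Let $\mathcal I$ be the interval with centre $1$ and radius $6\sqrt J\delta^2/F^2\le6/\sqrt J\le1/2$. Define
\[
\mG=\{\|h\|_2^2\in \mathcal I,\ \|h\|_T^2\ge G^2/2,\ \|\eta\|_2^2\le40n\lambda\}.
\]
We have $E\|h\|_2^2=1$, $\Var\|h\|_2^2\le2J\delta^4/F^4$, $\Var\|h\|_T^2\le2G^4/J$ and $E[\|h\|_2^2\|\eta\|_2^2]\le2n\lambda$. The inequalities of Chebyshev and Markov give $\pr(\mG^c)\le1/18+8/J+1/10\le1/4$.

\textbf{Step (iii): Consequence of a small loss.} Let $\mathcal S$ be the event that $\mG$ holds and \eqref{loss} is at most $t/4$. It suffices to show $\pr(\mathcal S)\le1/4$. On $\mathcal S$ we have $u^\top v\ge1/2$, and $u$ is within $\sqrt t/2$ of the line $\R v$ in $\|\cdot\|_T$. Put $\bar u=T^{1/2}u/\|u\|_T$, with $\bar u=0$ if $u=0$.

If $\|u\|_T\le\sqrt t$, then $\bar u^\top T^{-1/2}h\ge\|h\|_2/(2\sqrt t)\ge1/(3\sqrt t)$. Otherwise the angle between $u$ and $\R v$, in the inner product given by $T$, has sine at most $1/2$. Then $|\bar u^\top T^{1/2}h|\ge\frac{\sqrt3}2\|h\|_T\ge G/2$. Thus, on $\mathcal S$,
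\begin{equation}\label{corr}
|\bar u^\top Dh|\ge1\quad\text{for}\quad D=3\sqrt t\,T^{-1/2}\quad\text{or}\quad D=2G^{-1}T^{1/2}.
\end{equation}

\textbf{Step (iv): Change of measure.} Given $(h,W)$ with $\|h\|_2^2\le2$, the density of $\eta$ is at most $(\pi\lambda)^{-n/2}$. The ball $\{\|\eta\|_2^2\le40n\lambda\}$ has volume at most $(80\pi e\lambda)^{n/2}$. Hence
\begin{equation}\label{change}
\pr(\mathcal S)\le e^{3n}\sup_{\|\eta\|_2^2\le40n\lambda}\pr_\eta(\mathcal S),
\end{equation}
where under $\pr_\eta$ the vector $\eta$ is fixed and $(h,W)$ keeps its law.

\textbf{Step (v): Bound under $\pr_\eta$.} Under $\pr_\eta$ we have $h\mid Z\sim N(h_0,\Gamma_0)$, where $\Gamma_0=(\Omega^{-1}+\|\eta\|_2^2T^{-1})^{-1}$ and $h_0\sim N(0,\Omega-\Gamma_0)$. By \eqref{tail},
\begin{equation}\label{small}
\Omega-\Gamma_0\preceq\|\eta\|_2^2\frac{T^3}{F^4}\preceq\frac{20}A\,\frac{T^3}{tF^2}\preceq\frac{20}A\Omega .
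\end{equation}
Given $Z$, the vector $Zh$ consists of $n$ linear functionals of $h$. So $h\mid Z,Zh\sim N(h_0+h_1,\Gamma)$, where $\Gamma_0-\Gamma\succeq0$ has rank at most $n$ and $h_1\mid Z\sim N(0,\Gamma_0-\Gamma)$. By \eqref{tail} and \eqref{small},
\[
s_2(\Gamma)\ge s_{n+2}(\Gamma_0)\ge\gamma:=\delta^2/(8F^2),\qquad |\mathcal I|/\gamma=96\sqrt J .
\]

Put $H=\sqrt{NJ}\ge N/3$. The two matrices in \eqref{corr} have $\|D\Omega D\|_{\rm op}=9t\delta/F^2$ and $4/J$, respectively. Both numbers are at most $12/H$, because $F^2\ge\max(Nt^2,J\delta^2)$ and $J\ge N/8$. Together with \eqref{small}, this gives, for either $D$,
\[
E\|Dh_0\|_2^2\le180/A,\qquad E[\|Dh_1\|_2^2\mid Z]\le12n/H\le36/A .
\]
For large $A$ both are at most $1/64$. The covariances of $Dh_0$ and of $Dh_1$ given $Z$ have operator norm at most $12/H$. Gaussian concentration therefore gives $\pr_\eta(\|Dh_i\|_2\ge1/4)\le e^{-cH}$ for $i=0,1$.

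Given $(Z,Zh)$, the vector $D\bar u$ is a function of $\|h\|_2^2$, and $\|D\bar u\|_\Gamma^2\le12/H$. Lemma~\ref{lem:norm} yields
\[
\pr_\eta\big(|\bar u^\top D(h-h_0-h_1)|\ge\tfrac12,\ \|h\|_2^2\in \mathcal I\big)\le96\sqrt J\,e^{-H/96}.
\]
Since $\sqrt J\le H$ and $H\ge An/3$, these bounds and \eqref{corr} give $\pr_\eta(\mathcal S)\le Ce^{-cAn}$, with $c,C$ independent of $A$. By \eqref{change}, $\pr(\mathcal S)\le1/4$ for large $A$. Thus the loss exceeds $t/4$ with probability at least $1/2$ on average over $h$, and hence for some $h$. \qed

\subsection{Combining the Results}

By scaling, let $r=1$. Put $t=\mR_{2n}/(2A+2)$. We may assume $t>0$. Let $k=\#\{j:\lambda_j\ge t\}$, which is positive because $\mR_{2n}\le\lambda_1$. If $k\le2n$ and $\sigma_*^2k<2nt$, the definition of $\mR_{2n}$ forces $\sum_{j>k}\lambda_j^2\ge4An\lambda_kt$, and Proposition~\ref{prop:spike} applies.

In the remaining cases, take $\Sigma$ diagonal and $\theta_j^*=0$ for $j>k$, and draw $h=(\sqrt{\lambda_j}\theta_j^*)_{j\le k}$ from $N(0,\frac t{8k}I)$. Then $\|\theta^*\|_2\le1$ with probability at least $7/8$. The responses are $Gh+\sigma_*e$, where $G$ is an observed $n\times k$ standard Gaussian matrix.

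If $k>2n$, the kernel of $G$ has dimension at least $k/2$. If $\sigma_*^2k\ge2nt$, then with probability at least $7/8$ we have $\tr G^\top G\le8nk$, so at least $k/2$ eigenvalues of $G^\top G$ are at most $16n\le8\sigma_*^2k/t$. In either case the Gaussian posterior of $h$ has $l=\lceil k/2\rceil$ eigenvalues that are at least $t/(16k)$. By Anderson's inequality, the loss is then below $t/3200$ with conditional probability at most $\pr(\chi_l^2\le l/100)\le(e/100)^{l/2}<1/4$. So with probability at least $1/2$, we have both $\|\theta^*\|_2\le1$ and loss at least $t/3200$. \qed

\section{Proofs of Corollary~\ref{cor} and Examples~\ref{ex1} and \ref{ex2}}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $1\le k\le p$ we have $B_k\le r^2\{\lambda_{k+1}+(n\lambda_k)^{-1}\sum_{j>k}\lambda_j^2\}$. Also $B_1\le r^2\lambda_1$, which covers the term $k=0$ of \eqref{rate}. Both choices of $U$ give $U_*=c_0m$, so $\ve_n^2=O(\mR_{\lfloor c_0m/4\rfloor}+\sigma_*^2/n)$. This proves (i).

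For $N'\le N$, we have $\min(\mR_{N'},\sigma_*^2)\le(N/N')\mR_N$. To see this, consider whether or not the minimizer of $\mR_N$ exceeds $N'$. If $\mR_n=o(\sigma_*^2)$, it follows that $\mR_{\lfloor c_0m/4\rfloor}=O(\mR_n)$ and $\mR_n=O(\mR_{2n})$. Theorems~\ref{thm:up} and \ref{thm:low} now give (ii).
\end{proof}

\begin{proof}[Proof of Example~\ref{ex1}]
Let $\epsilon=\tr(\Sigma^2)/n$. Since all $\lambda_j\le1$, we have $\mR_n\ge\min(1,\epsilon)$. If $\epsilon<1$, the choice $k=\#\{j:\lambda_j>\epsilon^{1/3}\}\le n\epsilon^{1/3}$ gives $\mR_n\le3\epsilon^{1/3}$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex2}]
Let $\tau^2=n^{-1}\sum_{j>n}\lambda_j^2$ and $t=\max(n^{-\alpha/(\alpha+1)},\tau)$. For $1\le k\le n$, we have $\tau^2\le n^{-1}\sum_{j>k}\lambda_j^2\le\tau^2+\lambda_{k+1}^2$. The $k$-th term of \eqref{rate} is therefore of order $k/n+k^{-\alpha}+\tau^2k^\alpha$. This is at least of order $t$, with equality of orders at $k=\lfloor t^{-1/\alpha}\rfloor$ when $t\le1$. The term $k=0$ equals $1$. Hence $\mR_n\asymp\min(1,t)$, and evaluating $\tau$ gives the three cases.
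\end{proof}

\section{Proof of Proposition~\ref{prop:WI}}

Given the first half of the data and the rank $k$, the prior $\Pi_0$ of \cite{WI} is $N(0,\hat\Sigma_{1:k}/2)$ conditioned on a centred ellipsoid. Here $\hat\Sigma_{1:k}$ is the rank-$k$ truncation of the centred sample covariance, so $\hat\Sigma_{1:k}\preceq\bar\Sigma:=(2/n)\sum_{i\le n/2}x_ix_i^\top$. Independently, $\sigma^2$ has a fixed inverse-Gaussian prior.

The Gaussian correlation inequality \cite{Royen} states that closed symmetric convex sets are positively correlated under a centred Gaussian measure. Together with Anderson's inequality, it gives $\Pi_0(\mathcal C)\ge N(0,\bar\Sigma)(\mathcal C)$ for every such set $\mathcal C$.

Fix a small $\epsilon>0$. Choose $j$ with $s:=\lambda_j\sim\epsilon n^{-1/2}$, and let $\theta^*=v_j$. Since $\alpha>1$, we have $\sum_{i>j}\lambda_i^2=o(s)$ and $j\log n=o(1/s)$. With probability tending to one,
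\[
\|v_i\|_{\bar\Sigma}^2\le2\lambda_i\quad(i\le j),\qquad\sum_{i>j}\lambda_i\|v_i\|_{\bar\Sigma}^2\le s/4 .
\]
On this event, the set $\mathcal A=\{\|\theta-\theta^*\|_\Sigma^2\le s/9\}\subset\{|v_j^\top\theta|>1/2\}$ has prior mass at most $2e^{-1/(16s)}$.

Under $N(0,\bar\Sigma)$, the set $\{\sum_{i>j}\lambda_i(v_i^\top\theta)^2\le s/2\}$ has probability at least $1/2$. For large $n$, each slab $\{\lambda_i(v_i^\top\theta)^2\le s/(2j)\}$, $i\le j$, has probability at least $1/n$. By the correlation inequality again,
\[
\Pi_0\big(\|\theta\|_\Sigma^2\le s,\ |\sigma^2-1|\le\sqrt s\big)\ge e^{-o(1/s)} .
\]
On this set, the first two moments of the log-likelihood ratio of one observation are at most $Cs$ in absolute value. By the evidence lower bound \cite[Lemma 8.1]{GGV}, the integrated likelihood ratio is at least $e^{-o(1/s)-Cns}$ with probability $1-O(1/(ns))$. Its restriction to $\mathcal A$ has conditional mean $\Pi_0(\mathcal A)$. The posterior mass of $\mathcal A$ is therefore
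\[
O_\pr\big(\exp\{-1/(16s)+o(1/s)+Cns\}\big),
\]
which tends to zero if $C\epsilon^2<1/16$. \qed

\begin{thebibliography}{KFB{+}26}

\bibitem[BLLT20]{BLLT} P.~L. Bartlett, P.~M. Long, G.~Lugosi, and A.~Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.}, 117:30063--30070, 2020.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[DF13]{DF} L.~H. Dicker and D.~P. Foster. One-shot learning and big data with $n=2$. In \emph{Advances in Neural Information Processing Systems}, 2013.

\bibitem[GF00]{GF} E.~I. George and D.~P. Foster. Calibration and empirical Bayes variable selection. \emph{Biometrika}, 87:731--747, 2000.

\bibitem[GGV00]{GGV} S.~Ghosal, J.~K. Ghosh, and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28:500--531, 2000.

\bibitem[GVZ20]{GVZ} C.~Gao, A.~W. van der Vaart, and H.~H. Zhou. A general framework for Bayes structured linear models. \emph{Ann. Statist.}, 48:2848--2878, 2020.

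\bibitem[HW22]{HW} L.~Hucker and M.~Wahl. A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959, 2022.

\bibitem[KFB{+}26]{Kim} J.~Kim, H.~Fu, P.~Bartlett, J.~D. Lee, and J.~Wu. Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440, 2026.

\bibitem[LB06]{LB} G.~Leung and A.~R. Barron. Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory}, 52:3396--3410, 2006.

\bibitem[LLV17]{LLV} C.~M. Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51:538--561, 2017.

\bibitem[Men15]{Mendelson} S.~Mendelson. Learning without concentration. \emph{J. ACM}, 62(3), 2015.

\bibitem[Mou22]{Mourtada} J.~Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.}, 50:2157--2178, 2022.

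\bibitem[Pis12]{Pisier} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49:237--323, 2012.

\bibitem[PWX23]{PWX} R.~Pathak, M.~J. Wainwright, and L.~Xiao. Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints. arXiv:2303.12613, 2023.

\bibitem[Ros25]{Rosa} P.~Rosa. $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503, 2025.

\bibitem[Roy14]{Royen} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem[TB23]{TB} A.~Tsigler and P.~L. Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn. Res.}, 24(123):1--76, 2023.

\bibitem[WI23]{WI} T.~Wakayama and M.~Imaizumi. Bayesian analysis for over-parameterized linear model via effective spectra. arXiv:2305.15754, 2023.

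\bibitem[YA10]{YA} K.~Yata and M.~Aoshima. Effective PCA for high-dimension, low-sample-size data with singular value decomposition of cross data matrix. \emph{J. Multivariate Anal.}, 101:2060--2077, 2010.

\bibitem[Zel86]{Zellner} A.~Zellner. On assessing prior distributions and Bayesian regression analysis with $g$-prior distributions. In \emph{Bayesian Inference and Decision Techniques}, pages 233--243. Elsevier, 1986.

\bibitem[Zha26]{Zhao} P.~Zhao. De-floored principal component regression: When rank selection alone is insufficient for prediction. arXiv:2607.16638, 2026.

\end{thebibliography}

\end{document}
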